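\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\VHS}{\mathsf{VHS}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\,\hat\otimes\,}
\newcommand{\Sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\Sub}[1]{\par\bigskip{\bf #1}}
\newcommand{\Proof}{\par\smallskip{\bf Proof}.\ }
\newcommand{\End}{\hfill$\Box$\par}

\begin{document}
\title{Mirror symmetry of semi-infinite variations of Hodge structure\\ beyond flat Calabi-Yau manifolds}
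\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\Sect{\S 1. Introduction}

A Calabi-Yau manifold $X$, by which we mean a compact K\"ahler manifold with trivial canonical bundle, has two bigraded cohomology algebras,
$$
H(X)=\bigoplus_{p,q}H^q(X,\Omega^p_X),\qquad HT(X)=\bigoplus_{p,q}H^q(X,\wedge^pT_X).
$$
Mirror symmetry \cite{K} should exchange them, up to instanton corrections. Barannikov \cite{Ba} constructed a semi-infinite variation of Hodge structure, $\VHS^B(X)$, over the extended moduli space with tangent space $HT(X)$. He conjectured that the potential $\Phi^{W_0}_{\rm compl}(X)$ which it defines at a maximally unipotent degeneration is the Gromov-Witten potential of the mirror $\hat X$.

\smallskip

Merkulov \cite{Me} introduced a counterpart, $\VHS^A(X)$, over the extended K\"ahler cone. His main theorem \cite[5.3.1]{Me} states that
\begin{equation}\label{mirror}
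\VHS^A(X)=\VHS^B(\hat X),\qquad \VHS^B(X)=\VHS^A(\hat X)
\end{equation}
for dual torus fibrations over a compact Monge-Amp\`ere manifold. Such a base is flat \cite{CY}, so the theorem concerns finite quotients of complex tori. For hyperk\"ahler manifolds, Verbitsky \cite{V} proved mirror symmetry over the classical moduli spaces.

\smallskip

Say that a Calabi-Yau manifold is of {\em hyperk\"ahler type}\/ if it has a finite \'etale cover which is a product of a complex torus and irreducible hyperk\"ahler manifolds. Equivalently, its restricted holonomy has no factor $SU(m)$ with $m\geq3$. We prove the following, always over the whole extended moduli space.
\begin{itemize}
\item For manifolds of hyperk\"ahler type, (\ref{mirror}) holds if and only if $H(X)\simeq HT(\hat X)$ and $HT(X)\simeq H(\hat X)$ as bigraded algebras (Theorem 5.1.1). So it holds for every mirror pair in this class. Examples are any two deformation equivalent irreducible hyperk\"ahler manifolds, dual torus fibrations with singular fibres, and pairs with different Hodge numbers.
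\item Barannikov's conjecture holds for every maximally unipotent projective degeneration of irreducible hyperk\"ahler manifolds (Theorem 6.1.1).
\item The equalities (\ref{mirror}) are not confined to hyperk\"ahler type. They hold, with $\hat X=X$, for a simply connected fourfold with holonomy $SU(4)$ (Theorem 7.2.1). On the other hand, the criterion in the first item is false for general Calabi-Yau manifolds (Example 7.3).
\end{itemize}
We do not classify the manifolds with an $SU(m)$ factor which satisfy (\ref{mirror}); see Remark 7.4.

\smallskip

The first two results rest on the fact that the polyvector fields on a manifold of hyperk\"ahler type are formal as a differential Gerstenhaber-Batalin-Vilkovisky (dGBV) algebra. The closest earlier results concern weaker structures. Formality as a dg Lie algebra was proved in \cite{BK}, and for the Dolbeault complex of a holomorphic Poisson manifold with the $\p\bp$-lemma by Chen \cite{Ch}. Cirici and Horel \cite{CH} proved formality as a hypercommutative algebra for all Calabi-Yau manifolds, which leaves the potential undetermined. They also point out that the usual argument with $\Ker\Delta$ does not respect the product. We apply the argument of \cite{DGMS} to the Poisson differential instead. On the $A$-side we use the homotopy triviality of Koszul's operator, which is known \cite{FM,DSV,GM}. The idea of comparing the two dGBV algebras goes back to Cao and Zhou \cite{CZ}. Our fourfold is obtained by a construction of Camere, Garbagnati and Mongardi \cite{CGM}.

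\smallskip

Section 2 fixes the algebraic setting. Sections 3 and 4 compute the two variations, and Section 5 compares them. Degenerations are treated in Section 6, and the fourfold in Section 7.

\Sect{\S 2. Variations attached to dGBV algebras}

{\bf 2.1. Conventions.} A {\em dGBV algebra}\/ is a unital supercommutative $\C$-algebra $A=\bigoplus_{p,q\geq0}A^{p,q}$, with finitely many nonzero summands, together with a derivation $d$ of bidegree $(0,1)$ and a differential operator $\Delta$ of order $\leq2$ and bidegree $(-1,0)$. They satisfy $d^2=\Delta^2=[d,\Delta]=0$, all commutators being graded. The failure of $\Delta$ to be a derivation is the bracket $[\ \bullet\ ]$. We put $H=H(A,d)$, and call a morphism a quasi-isomorphism if it is bijective on $H$. The total degree $p+q$ of $a$ is written $|a|$.

An {\em integral}\/ is a linear functional, supported in one bidegree $(n,n)$, with $\int da=0$ and $\int(\Delta a)b=(-1)^{|a|}\int a\,\Delta b$, which induces a perfect pairing on $H$.

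\smallskip

A Calabi-Yau manifold with K\"ahler form $\omega$ and holomorphic volume form $\Omega$ gives two examples,
$$
\cA(X)=\big(\Gamma(X,\Omega^{*,*}_X),\ \bp,\ \Delta=[\Lambda_\omega,\bp]\big),\qquad \textstyle\int a=\int_Xa,
$$
$$
\cB(X)=\big(\Gamma(X,\wedge^*T_X\ot\Omega^{0,*}_X),\ \bp,\ \Delta\big),\qquad \textstyle\int a=\int_X(a\lrcorner\,\Omega)\wedge\Omega .
$$
Here $\Lambda_\omega$ is contraction with $\omega^{-1}$, and in the second line $(\Delta a)\lrcorner\,\Omega=\p(a\lrcorner\,\Omega)$. Their cohomology algebras are $H(X)$ and $HT(X)$.

\Sub{2.2. The variation.} We recall the construction of \cite{Ba} and \cite[\S 6]{Me} for an algebra $A$ quasi-isomorphic to one of these. Let $\hbar$ have bidegree $(1,1)$, and put
$$
\cH=H\big(A((\hbar)),\,d+\hbar\Delta\big),\qquad (a,b)=\int a(\hbar)\,b(-\hbar).
$$
Choose a homogeneous basis $e_a$ of $H$ with $e_0=1$, and grade the dual coordinates $t^a$ so that $t=\sum t^ae_a$ has bidegree $(1,1)$. The extended moduli space $\cM$ is the formal spectrum of $\cO=\C[[t^a]]$. We denote the maximal ideal by $\fm$, and read all formulas modulo each power of $\fm$.

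For $\Gamma\in A\hot\fm$ of bidegree $(1,1)$, the polar part of the operator $e^{-\Gamma/\hbar}(d+\hbar\Delta)e^{\Gamma/\hbar}$ is multiplication by $\hbar^{-1}(d\Gamma+\frac12[\Gamma\bullet\Gamma])$. Hence $\Gamma$ solves the Maurer-Cartan equation if and only if
\begin{equation}\label{lattice}
e^{\Gamma/\hbar}A[[\hbar]]\hot\cO\ \subset\ A((\hbar))\hot\cO
\end{equation}
is a subcomplex. Take a versal solution, that is, one whose linear part represents $t$. The classes of the cocycles in (\ref{lattice}) form a family of subspaces $L_t\subset\cH$, which depends only on the gauge class of $\Gamma$. This family, with the pairing and the class $1\in L_0$, is the variation $\VHS(A)$. The operator $\hbar\p_a$, where $\p_a=\p/\p t^a$, preserves the family and acts on $L_0/\hbar L_0=H$ as multiplication by $e_a$.

\smallskip

We write $\VHS(A)=\VHS(A')$ if there are an isomorphism $\mu:\cM\to\cM'$ and a $\C((\hbar))$-linear isometry $U:\cH\to\cH'$, both preserving bidegrees, such that $U(1)=1$ and $U(L_t)=L'_{\mu(t)}$.

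\smallskip

The variations in (\ref{mirror}) are
$$
\VHS^A(X)=\VHS(\cA(X)),\qquad \VHS^B(X)=\VHS(\cB(X));
$$
see \cite[6.5]{Me}. The maps $a\mapsto a\lrcorner\,\Omega^{-1}$ and $a\mapsto a\lrcorner\,\Omega$ identify the complexes $A((\hbar))$ with the modules used in the original definitions. The normalization of $\Lambda_\omega$ will play no role.

\Sub{2.2.1. Lemma.} {\em A quasi-isomorphism $f:A\to A'$ which preserves the integrals gives $\VHS(A)=\VHS(A')$.}

\Proof The solution $f(\Gamma)$ is versal. Filtering by powers of $\hbar$ and $\fm$ shows that $f$ is a quasi-isomorphism on the subcomplexes (\ref{lattice}). It remains one after $\hbar$ is inverted. \End

\Sub{2.3. Frobenius manifolds.} Multiplying elements of total degree $k$ by $\hbar^{k/2}$ turns $d+\hbar\Delta$ into $\hbar^{1/2}(d+\Delta)$. Under this rescaling the isotropic filtrations $W$ of \cite{Ba,Me} correspond to the complements $L_W$ of $L_0$ in $\cH$ which are graded by total degree, stable under $\hbar^{-1}$, and satisfy $(L_W,L_W)\subset\hbar^{-2}\C[\hbar^{-1}]$.

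We use the following results of \cite{Ba}. The intersection $L_t\cap(1+L_W)$ is a single element $\Psi(t)$, and the class of $\Psi-1$ in $L_W/\hbar^{-1}L_W$ defines flat coordinates on $\cM$. In these coordinates the $\hbar\p_a\Psi$ form a basis of $L_t$, and
\begin{equation}\label{PF}
\hbar\,\p_a\p_b\Psi=\sum_cA_{ab}^c(t)\,\p_c\Psi,\qquad \hbar\,\p_0\Psi=\Psi .
\end{equation}
With the index lowered by the flat metric, the $A_{ab}^c$ are the third derivatives of the potential $\Phi^W$. An equality of variations matches the filtrations on the two sides and identifies the resulting Frobenius manifolds.

\smallskip

For $A=\cB(X)$, the elements which are harmonic for a Ricci flat metric are killed by $\bp$ and $\Delta$. They identify $\cH$ with $HT(X)((\hbar))$. The complex conjugate $\bar F$ of the Hodge filtration then corresponds to $L_{\bar F}=\hbar^{-1}HT(X)[\hbar^{-1}]$. For this filtration we write
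$$
\Psi=1+\hbar^{-1}t+\hbar^{-2}\Psi_2+\hbar^{-3}\Psi_3+\cdots
$$
in flat coordinates. Over the classical moduli space, $t\in H^1(X,T_X)$, the family $L_t$ is the usual Hodge filtration. There $\Psi_k\lrcorner\,\Omega$ is the $(n-k,k)$-component of the class of the deformed volume form, normalized to have $(n,0)$-component $\Omega$.

\Sub{2.4. Exponential variations.} If $d=\Delta=0$, so that $A=H$, then
$$
L_t=e^{t/\hbar}H[[\hbar]].
$$
We denote this variation by $\Exp(H)$. The complement $\hbar^{-1}H[\hbar^{-1}]$ gives $\Psi=e^{t/\hbar}$ and the cubic potential $\frac16\int t^3$.

The next lemma is a formal version of the classical relation between the heat equation and the Hamilton-Jacobi equation.

\Sub{2.4.1. Lemma.} {\em Let $\Lambda$ be an operator of order $\leq2$ and bidegree $(-1,-1)$ on $A$. For each $x\in A\hot\fm$ of bidegree $(1,1)$ there is $y\equiv x\bmod\fm^2$ of the same bidegree such that
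$$
e^{\hbar\Lambda}\big(e^{x/\hbar}A[[\hbar]]\hot\cO\big)=e^{y/\hbar}A[[\hbar]]\hot\cO .
$$
Moreover $e^{\hbar\Lambda}1=1$. If $\Lambda$ is self-adjoint for $\int ab$, then $e^{\hbar\Lambda}$ preserves the pairing $(\ ,\ )$.}

\Proof Put $\{a,b\}=\Lambda(ab)-(\Lambda a)b-a\Lambda b$. This is a derivation in each argument. The equation
$$
\frac{dy}{dc}=\tfrac12\{y,y\},\qquad y(0)=x,
$$
has a power series solution whose coefficient of $c^k$ lies in $A\hot\fm^{k+1}$. Modulo each power of $\fm$, the operator $P(c)=e^{-y(c)/\hbar}e^{c\hbar\Lambda}e^{x/\hbar}$ is polynomial in $c$. We have
$$
e^{-y/\hbar}(\hbar\Lambda)e^{y/\hbar}=\hbar\Lambda+\{y,\cdot\}+\Lambda y+\tfrac1{2\hbar}\{y,y\},
$$
and therefore
$$
\frac{dP}{dc}=\big(\hbar\Lambda+\{y,\cdot\}+\Lambda y\big)P,\qquad P(0)=1 .
$$
By induction on the power of $c$, the operator $P(c)$ preserves $A[[\hbar]]\hot\cO$ and is the identity modulo $(\hbar,\fm)$. So it is an automorphism of this module, and $y=y(1)$ is as required. The last two claims follow from $\Lambda1=0$ and from the sign of $\hbar$ in the pairing. \End

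\Sect{\S 3. The $A$-variation}

{\bf 3.1. Removing the operator $\Delta$.} Call a dGBV algebra {\em formal}\/ if a chain of quasi-isomorphisms of dGBV algebras connects it to its cohomology, taken with $d=\Delta=0$. The following is the Dolbeault version of results in \cite{DSV,GM}.

\Sub{3.1.1. Proposition.} {\em For every Calabi-Yau manifold $X$, the algebra $\cA(X)$ is formal and $\VHS^A(X)=\Exp(H(X))$.}

\Proof The operator $\Lambda=\Lambda_\omega$ has order two and is self-adjoint for $\int_Xa\wedge b$. The K\"ahler identities give $[\Lambda,\Delta]=0$, so
$$
\bp+\hbar\Delta=e^{\hbar\Lambda}\,\bp\,e^{-\hbar\Lambda}.
$$
Represent $t$ by a $\bp$-closed element $x$, and let $y$ be given by Lemma 2.4.1. The module $e^{x/\hbar}\cA(X)[[\hbar]]\hot\cO$ is a subcomplex for $\bp$, with cohomology $e^{t/\hbar}H(X)[[\hbar]]\hot\cO$. Hence $e^{y/\hbar}\cA(X)[[\hbar]]\hot\cO$ is a subcomplex for $\bp+\hbar\Delta$. So $y$ is a versal Maurer-Cartan solution, and $U=e^{\hbar\Lambda}$ identifies the two variations.

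For formality, equip $\cA(X)\ot\C[c,dc]$ with $d'=\bp+d_c$ and $\Delta'=[c\Lambda,d']$, where $dc$ has bidegree $(0,1)$. Since $[c\Lambda,\Delta']=0$, we have $\Delta'^2=0$. Evaluation at $c=1$ is a quasi-isomorphism to $\cA(X)$. Evaluation at $c=0$ is a quasi-isomorphism to the Dolbeault algebra with $\Delta=0$, which is formal by the $\p\bp$-lemma \cite{DGMS}. \End

\Sect{\S 4. The $B$-variation}

{\bf 4.1. Holomorphic symplectic manifolds.} Let $M$ be a compact K\"ahler manifold of dimension $2m$ with a holomorphic symplectic form $\sigma$, and take $\Omega=\sigma^m/m!$. On $\cB(M)$ we have multiplication by the Poisson bivector $\pi=\sigma^{-1}$, and the contraction $i_\sigma$. Put $\delta=[\Delta,\pi]$.

In Darboux coordinates $z^i$, write $\theta_i$ for $\p/\p z^i$ viewed as an odd variable. Normalize $\pi$ by $\pi^{ij}\sigma_{kj}=\delta^i_k$. Then
$$
\Delta=\frac{\p^2}{\p z^i\p\theta_i},\quad \pi=\tfrac12\pi^{ij}\theta_i\theta_j,\quad i_\sigma=\tfrac12\sigma_{kl}\frac{\p^2}{\p\theta_k\p\theta_l},\quad \delta=\pi^{ij}\theta_j\frac{\p}{\p z^i}.
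$$
All coefficients are constant. It follows that $\delta$ is a derivation and that
\begin{equation}\label{delta}
[\delta,\bp]=0,\qquad[\delta,\Delta]=0,\qquad\Delta=[i_\sigma,\delta].
\end{equation}
The substitution $dz^i\mapsto\pi^{ij}\theta_j$ is a global isomorphism from the Dolbeault algebra onto $\cB(M)$, and it carries $(\p,\bp)$ to $(\delta,\bp)$. In particular $H(M)\simeq HT(M)$.

\Sub{4.1.1. Proposition.} {\em The subspace $\cK(M)=\Ker\delta$ is a dGBV subalgebra of $\cB(M)$. The maps
$$
\cB(M)\longleftarrow\cK(M)\longrightarrow\big(\Ker\delta/\Img\delta,\ d=0,\ \Delta=0\big)
$$
are quasi-isomorphisms of dGBV algebras which preserve the integrals.}

\Proof The kernel of a derivation is a subalgebra, and by (\ref{delta}) it is stable under $\bp$ and $\Delta$. The pair $(\delta,\bp)$ satisfies the $\p\bp$-lemma. Therefore $\bp$ induces zero on $\Ker\delta/\Img\delta$, and both maps are quasi-isomorphisms of dg algebras \cite{DGMS}. For $a\in\cK(M)$, (\ref{delta}) gives $\Delta a=-\delta i_\sigma a$, so $\Delta$ also induces zero on the quotient. Finally, the integral of $\cB(M)$ corresponds to a constant multiple of $\int_M$ on forms. It vanishes on $\Img\delta$ by Stokes' theorem. \End

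\Sub{4.2. Arbitrary Calabi-Yau manifolds.} By the decomposition theorem \cite{Be}, every Calabi-Yau manifold is a free quotient
$$
X=(T\times M_1\times\cdots\times M_k\times Z)/G
$$
by a finite group. Here $T$ is a torus, the $M_i$ are irreducible hyperk\"ahler manifolds, and $Z$ is a product of simply connected manifolds with holonomy $SU(m)$, $m\geq3$. Each element of $G$ is a product of an automorphism of $T$, an automorphism of $Z$, and isomorphisms between the $M_i$. Hyperk\"ahler type means that $Z$ is a point.

\Sub{4.2.1. Theorem.} {\em Let $R=HT(T\times M_1\times\cdots\times M_k)$, with $d=\Delta=0$. Then $\cB(X)$ is connected to $(R\ot\cB(Z))^G$ by quasi-isomorphisms of dGBV algebras which preserve the integrals.

If $X$ is of hyperk\"ahler type, then $\cB(X)$ is formal, and}
$$
L_t=e^{t/\hbar}HT(X)[[\hbar]]
$$
{\em under the harmonic identification $\cH=HT(X)((\hbar))$. In particular $\VHS^B(X)=\Exp(HT(X))$, and $\Phi^{\bar F}_{\rm compl}(X)=\frac16\int t^3$.}

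\Proof Let $C\subset\cB(T)$ be the subalgebra of translation invariant elements. It has $d=\Delta=0$ and maps isomorphically to $HT(T)$. Consider the algebraic tensor product
$$
\cK=C\ot\cK(M_1)\ot\cdots\ot\cK(M_k)\ot\cB(Z).
$$
By Proposition 4.1.1 and the K\"unneth formula, its maps to $\cB(T\times\prod M_i\times Z)$ and to $R\ot\cB(Z)$ are quasi-isomorphisms which preserve the integrals. The symplectic form of $M_i$ is unique up to a scalar, and $\Ker\delta$ and $\Img\delta$ do not depend on that scalar. So $G$ acts on $\cK$, and both maps are equivariant. Taking invariants proves the first claim.

Let $Z$ be a point. The Ricci flat metric of $X$ lifts to a product metric. The isomorphism of 4.1 is parallel, so harmonic elements of $\cB(M_i)$ correspond to harmonic forms and are killed by $\delta$. Thus the harmonic elements of $\cB(X)$ lie in $\cK^G$. Each of them maps to its own cohomology class in $R^G=HT(X)$. The isomorphism given by Lemma 2.2.1 is therefore the harmonic identification. \End

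\Sect{\S 5. Mirror pairs and dual torus fibrations}

{\bf 5.1. The mirror theorem.} We can now compare the two variations.

\Sub{5.1.1. Theorem.} {\em Let $X$ and $\hat X$ be Calabi-Yau manifolds, with $\hat X$ of hyperk\"ahler type. The following are equivalent:
\begin{itemize}
\item[(i)] $H(X)\simeq HT(\hat X)$ as bigraded algebras;
\item[(ii)] $\cA(X)$ and $\cB(\hat X)$ are connected by quasi-isomorphisms of dGBV algebras;
\item[(iii)] $\VHS^A(X)=\VHS^B(\hat X)$, for a suitable scaling of the volume form of $\hat X$.
\end{itemize}
In particular, suppose that both manifolds are of hyperk\"ahler type and that
\begin{equation}\label{rings}
H(X)\simeq HT(\hat X),\qquad HT(X)\simeq H(\hat X).
\end{equation}
Then the equalities {\rm(\ref{mirror})} hold. They induce bijections $W\mapsto\hat W$ and $W'\mapsto\hat W'$ between isotropic complementary filtrations, and}
$$
\Phi^W_{\rm compl}(X)=\Phi^{\hat W}_{\rm sympl}(\hat X),\qquad \Phi^{W'}_{\rm sympl}(X)=\Phi^{\hat W'}_{\rm compl}(\hat X).
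$$

\Proof Both algebras in (ii) are formal, by 3.1.1 and 4.2.1. So (i) and (ii) are equivalent.

Assume (i). The components of top degree are one-dimensional, so the isomorphism preserves the integrals once the volume form of $\hat X$ is rescaled. Then
$$
\VHS^A(X)=\Exp(H(X))=\Exp(HT(\hat X))=\VHS^B(\hat X).
$$
Conversely, a variation determines the bigraded algebra $H$ as the span of the operators $\hbar\p_a$ on $L_0/\hbar L_0$. Hence (iii) implies (i). The statement on potentials follows from 2.3. \End

\Sub{5.1.2. Remark.} A manifold of hyperk\"ahler type has no genus zero Gromov-Witten invariants in nonzero degree. Indeed, genus zero stable maps lift to the cover $T\times\prod M_i$, and this cover deforms to a manifold without rational curves. So the quantum product is the cup product, and (\ref{rings}) is the isomorphism of rings which is required of any mirror pair.

\Sub{5.2. Irreducible hyperk\"ahler manifolds.} Let $X$ be such a manifold, with Beauville-Bogomolov form $\beta$ on $H^2=H^2(X,\C)$. The Lefschetz triples of the graded algebra $H^*(X,\C)$ generate a Lie algebra $\fg=\fg_{-2}\oplus\fg_0\oplus\fg_2$. Put $\bar\fg=[\fg_0,\fg_0]$. We use the following results of Verbitsky and Looijenga-Lunts \cite{V,LL}; see also \cite[\S 2]{GKLR}.
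\begin{itemize}
\item[(a)] $\bar\fg$ acts by derivations, and restriction to $H^2$ identifies it with $\mathfrak{so}(H^2,\beta)$. As a $\bar\fg$-module, $\fg_{-2}$ is isomorphic to $H^2$, and so it is irreducible.
\item[(b)] The operator equal to $p-q$ on $H^{p,q}(X)$ lies in $\bar\fg$.
\item[(c)] The product $L_\sigma$ with $\sigma$ and the contraction $\Lambda_\sigma$ with $\sigma^{-1}$ generate an $\mathfrak{sl}_2$ acting on the Dolbeault complex. On cohomology they lie in $\fg_2$ and $\fg_{-2}$.
\end{itemize}

\Sub{5.2.1. Corollary.} {\em Two irreducible hyperk\"ahler manifolds satisfy {\rm(\ref{mirror})} if and only if their complex cohomology algebras are isomorphic as graded algebras. This is so whenever they are deformation equivalent.}

\Proof By 4.1 we have $H\simeq HT$ for both manifolds. So it suffices to correct a graded isomorphism to a bigraded one. A graded isomorphism identifies the two Lie algebras $\bar\fg$. The two elements given by (b) act semisimply on $H^2$, with simple eigenvalues $\pm2$ and all other eigenvalues zero. By Witt's theorem they are conjugate under the connected group $SO(H^2,\beta)$. By (a), a product of exponentials of derivations then carries one bigrading to the other. \End

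\Sub{5.3. Dual torus fibrations with singular fibres.} Let $Y_0$ be a flat torus with a parallel lattice, and let $T\to Y_0$ and $\hat T\to Y_0$ be the dual torus fibrations of \cite[5.2]{Me}. Let $M$ be a compact simply connected hyperk\"ahler manifold with complex structures $I,J,K$. Suppose that $M_I\to B$ is a holomorphic Lagrangian fibration with a section, whose smooth fibres are principally polarized. Its fibres are special Lagrangian in $M_J$ and in $M_K$, and the polarization identifies each smooth fibre with its dual torus.

Let a finite group $G$ act freely on $Y_0$ by isometries which preserve the orientation and the lattice. Let it also act on $M$ by triholomorphic isometries which preserve the fibration, the section and the polarization. Then
$$
X=(T\times M_J)/G\ \longrightarrow\ (Y_0\times B)/G\ \longleftarrow\ \hat X=(\hat T\times M_K)/G
$$
are special Lagrangian torus fibrations, dual to each other away from the singular fibres.

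\Sub{5.3.1. Corollary.} {\em These manifolds $X$ and $\hat X$ satisfy {\rm(\ref{mirror})}.}

\Proof The metric of $Y_0$ gives $G$-equivariant isomorphisms (\ref{rings}) for $T$ and $\hat T$. The unit quaternions act on $H^*(M,\C)$ and commute with $G$. They act by algebra automorphisms, because their Lie algebra is spanned by the derivations $\sqrt{-1}(p-q)$ of the structures $I,J,K$. A quaternion which conjugates $J$ to $K$, together with the invariant symplectic forms, gives equivariant isomorphisms
$$
HT(M_J)\simeq H(M_J)\simeq H(M_K)\simeq HT(M_K).
$$
Take tensor products and invariants, and apply Theorem 5.1.1. \End

\smallskip

Every compact Monge-Amp\`ere manifold is flat \cite{CY}, hence of the form $Y_0/G$. So \cite[Theorem 5.3.1]{Me} is the case in which $M$ is a point.

\Sub{5.4. Example (different Hodge numbers).} For $1\leq r\leq19$ there is a K3 surface $S_r$ with an antisymplectic involution whose invariants in $H^2$ have dimension $r$ \cite{Ni}. Its invariants in $H^1(S_r,T_{S_r})$ have dimension $20-r$. Hence $HT(S_r)\simeq H(S_{20-r})$ equivariantly. Let $\Z/2$ act on an elliptic curve $E$ by a nontrivial translation, and put $X_r=(S_r\times S_r\times E)/(\Z/2)$. Then $X_r$ and $X_{20-r}$ satisfy (\ref{mirror}), and $h^{1,1}(X_r)=2r+1$.

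\Sect{\S 6. Maximally unipotent degenerations}

{\bf 6.1. Barannikov's conjecture.} Let $X$ be a fibre of a smooth projective family of $n$-dimensional irreducible hyperk\"ahler manifolds over a punctured disc. Suppose that the monodromy $e^N$ is unipotent and that $N^n\neq0$ on $H^n(X,\C)$. This is equivalent to $N^2\neq0$ on $H^2$ \cite{KLSV}. Let $W_0$ be the weight filtration of $N$ on $H^*(X,\C)$, centred at zero. A theorem of Soldatenkov says that $N\in\bar\fg$; see \cite{So} and \cite[Theorem 4.14]{GKLR}.

\Sub{6.1.1. Theorem.} {\em The filtration $W_0$ is isotropic and complementary to the Hodge filtration. For every irreducible hyperk\"ahler manifold $\hat X$ with the same graded cohomology algebra as $X$, in particular for every deformation of $X$, there is an identification of flat coordinates under which}
$$
\Phi^{W_0}_{\rm compl}(X)=\frac16\int_{\hat X}t^3=\Phi_{GW}(\hat X),\qquad t\in H^*(\hat X,\C).
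$$

\Proof By 4.2.1, 5.1.2 and 5.2.1 the statement is true with $\bar F$ in place of $W_0$. It therefore suffices to find an automorphism of $\VHS^B(X)$ which carries $L_{\bar F}$ to $L_{W_0}$.

\smallskip

{\em Step 1: $W_0=e^\xi\bar F$ for some $\xi\in\bar\fg$ of Hodge type $(1,-1)$.} A pair $(\ell_+,\ell_-)$ of non-orthogonal isotropic lines in $H^2$ defines an element of $\bar\fg$, equal to $\pm2$ on $\ell_\pm$ and to zero on their orthogonal complement. Its eigenvalues define an increasing filtration of $H^*(X,\C)$.

The unipotent radical of the stabilizer of an isotropic line acts transitively on the isotropic lines not orthogonal to it. For $\ell_-$, the Lie algebra of this radical lowers eigenvalues, so the radical preserves the filtration. Hence the filtration depends only on $\ell_-$, and we call it $W(\ell_-)$. By 5.2(b), $\bar F=W(\C\bar\sigma)$.

Since $h^{2,0}=1$, the operator $N$ has a single nontrivial Jordan block on $H^2$, of size three. Completing $N$ to an $\mathfrak{sl}_2$-triple in $\bar\fg$ shows that $W_0=W(\ell)$, where $\ell=N^2H^2$. The line $\ell$ is real, isotropic and orthogonal to the polarization. It is not orthogonal to $\sigma$, because $\beta$ is definite on real primitive $(1,1)$-classes. So $\ell=e^\xi\C\bar\sigma$ for some $\xi$ in the Lie algebra of the unipotent radical for $\C\sigma$. Such a $\xi$ has type $(1,-1)$.

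\smallskip

{\em Step 2: on $HT(X)$, the operator $\xi$ has order $\leq2$ and is self-adjoint.} Consider the Weyl element $w=e^{L_\sigma}e^{-\Lambda_\sigma}e^{L_\sigma}$, acting on forms. It sends $1$ to $\Omega=\sigma^m/m!$, where $n=2m$. It commutes with multiplication by $(0,1)$-forms. It conjugates multiplication by a $(1,0)$-form $\alpha$ into contraction with the vector $\pm\sigma^{-1}(\alpha)$. Hence
$$
w(a)=\phi(a)\lrcorner\,\Omega
$$
for an isomorphism of bigraded algebras $\phi:H(X)\to HT(X)$. Identify these algebras by $\phi$; their integrals are then proportional. The operator $\xi$ on $H^*(X,\C)=HT(X)\lrcorner\,\Omega$ becomes $\Lambda=w^{-1}\xi w$. This is an element of $\fg$ of bidegree $(-1,-1)$, so $\Lambda\in\fg_{-2}$.

The algebra $\bar\fg$ acts by derivations which vanish in top degree, and these are skew-adjoint for $\int_Xab$. Hence the self-adjoint elements of $\fg_{-2}$ of order $\leq2$ form a $\bar\fg$-submodule. It contains $\Lambda_\sigma\neq0$, which has both properties already on the Dolbeault algebra. By irreducibility it is all of $\fg_{-2}$.

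\smallskip

{\em Step 3.} By Theorem 4.2.1 we have $L_t=e^{t/\hbar}HT(X)[[\hbar]]$. Lemma 2.4.1, applied to the algebra $HT(X)$ and to $x=t$, shows that $e^{\hbar\Lambda}$ is an automorphism of this variation. It covers the change of coordinates $t\mapsto y(t)$. The rescaling of 2.3 turns $e^{\hbar\Lambda}$ into $e^\xi$, so it carries $L_{\bar F}$ to $L_{W_0}$. \End

\Sect{\S 7. Holonomy $SU(4)$}

{\bf 7.1. An involution which fixes an Enriques surface.} Let $S$ be a K3 surface with a fixed point free involution $\iota$. It is antisymplectic, and $H^2(S,\C)^\iota$ and $H^1(S,T_S)^\iota$ both have dimension $10$. On the symmetric square $S^{(2)}$, the fixed locus of $\iota$ consists of the pairs $\{x,\iota x\}$. This is the Enriques surface $S/\iota$, and it is disjoint from the singular locus.

\Sub{7.1.1. Lemma.} {\em The pair $(S^{(2)},\iota)$ has a smoothing over a disc. Its general fibre is an irreducible hyperk\"ahler fourfold $M$, deformation equivalent to $S^{[2]}$, with an antisymplectic involution $\iota$. The fixed locus $\Sigma\subset M$ is an Enriques surface, and the eigenspaces $H^2_+$ and $H^2_-$ of $\iota$ in $H^2(M,\C)$ have dimensions $10$ and $13$.}

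\Proof By Namikawa's theorem \cite[Theorem 2.2]{Na}, the Kuranishi space of $S^{(2)}$ is smooth of the same dimension as that of $S^{[2]}$, namely $21$, and every smoothing is a symplectic deformation of $S^{[2]}$. Its tangent space sits in the exact sequence
$$
0\to H^1(S^{(2)},T)\to{\rm Ext}^1(\Omega^1,\cO)\to H^0({\mathcal T}^1).
$$
The first term is $H^1(S,T_S)$, of dimension $20$. Transversally to the diagonal, $S^{(2)}$ is the cone in $\Sym^2T_S$ cut out by the discriminant, which takes values in $(\det T_S)^2$. So ${\mathcal T}^1$ is the trivial line bundle $K_S^{-2}$ on the diagonal, and $\iota$ acts trivially on its one-dimensional space of sections. By dimension, the last arrow is onto.

There are no vector fields on $S^{(2)}$, so $\iota$ acts on the Kuranishi family. Its fixed locus in the base is smooth of dimension $10+1$. Choose a disc in this locus whose tangent vector is nonzero in $H^0({\mathcal T}^1)$. Near each singular point the family over the disc has the form $xy-z^2=\varepsilon u$ with $u$ a unit. So the nearby fibres are smooth.

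The fixed locus of $\iota$ is smooth over the disc, so $\Sigma$ is an Enriques surface. The involution is antisymplectic, since the fixed locus of a symplectic involution is symplectic. By openness of versality and equality of dimensions, the Kuranishi family is universal at $M$. Thus $H^1(M,T_M)^\iota\simeq H^{1,1}_-$ has dimension $11$. This gives $\dim H^2_-=13$ and $\dim H^2_+=23-13=10$. \End

\Sub{7.2. A self-mirror fourfold.} Let $X$ be the quotient by $\iota$ of the blow-up of $M$ along $\Sigma$. It is a smooth projective fourfold with trivial canonical bundle \cite[\S\S 3, 4]{CGM}.

\Sub{7.2.1. Theorem.} {\em The fourfold $X$ is simply connected and has holonomy $SU(4)$. Its Hodge numbers are $h^{1,1}=h^{3,1}=11$, $h^{2,1}=0$ and $h^{2,2}=132$. It satisfies}
$$
\VHS^A(X)=\VHS^B(X).
$$

\Proof {\em Step 1: topology.} The manifold $X$ is the quotient of a simply connected manifold by an involution with fixed points, so it is simply connected. The blow-up formula gives
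$$
H^{p,q}(X)=H^{p,q}(M)^\iota\oplus H^{p-1,q-1}(\Sigma).
$$
Neither $M$ nor $\Sigma$ has odd cohomology, and $H^4(M)=\Sym^2H^2(M)$. Therefore
$$
H^2(X)=H^2_+\oplus\C,\qquad H^4(X)=\Sym^2H^2_+\oplus\Sym^2H^2_-\oplus H^2(\Sigma).
$$
So $h^{2,0}=0$, $h^{1,1}=11$, $H^{3,1}(X)=\sigma H^{1,1}_-$, and $h^{2,2}=55+67+10=132$. The decomposition theorem now gives holonomy $SU(4)$. Since $HT^{p,q}(X)\simeq H^{4-p,q}(X)$, the algebras $H(X)$ and $HT(X)$ have the same dimension in each bidegree.

\smallskip

{\em Step 2: the quartic form on $H^{1,1}(X)$.} Perform the blow-up and the quotient in the family of Lemma 7.1.1. This degenerates $X$ to
$$
X_0=(\mbox{blow-up of $S\times S$ along the graph of $\iota$})\,/\,\langle s,\iota\times\iota\rangle,
$$
where $s$ exchanges the factors. The automorphism $1\times\iota$ normalizes this group and carries the graph to the diagonal. Hence $X_0\simeq S^{[2]}/\iota$.

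It follows that $H^2(X_0,\C)=H^2(S^{[2]},\C)^\iota$ has dimension $10+1$. The Fujiki relation on $S^{[2]}$ gives $\int_{X_0}D^4=\frac32\beta(D,D)^2$, and $\beta$ is nondegenerate on this space. The specialization map $H^*(X_0)\to H^*(X)$ preserves products and integrals. If it kills $D\in H^2(X_0)$, then $\beta(D,D')\beta(D',D')=0$ for all $D'$, so $D=0$. By dimension it is bijective on $H^2$. Thus the quartic form on $H^{1,1}(X)$ is the square of a nondegenerate quadratic form.

\smallskip

{\em Step 3: classical periods.} Normalize the symplectic form of $M$ by $\beta(\sigma,\bar\sigma)=1$. By the local Torelli theorem, the deformations of $(M,\iota)$ are parameterized by small $v\in H^{1,1}_-$, with periods $\sigma_v=\sigma+v-\frac12\beta(v,v)\bar\sigma$. The volume form of the corresponding deformation of $X$ has the class
\begin{equation}\label{period}
\sigma_v^2=\sigma^2+2\sigma v+\big(v^2-\beta(v,v)\sigma\bar\sigma\big)-\beta(v,v)v\bar\sigma+\tfrac14\beta(v,v)^2\bar\sigma^2 .
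\end{equation}
The five terms have Hodge types $(4,0),(3,1),\ldots,(0,4)$. The second term shows that this is the whole classical moduli space of $X$, and that the flat coordinate $t\in HT^{1,1}(X)$ for $\bar F$ is linear in $v$. The third term shows that $\Psi_2$ is quadratic in $t$ on the classical moduli space.

\smallskip

{\em Step 4: the extended moduli space.} Use the flat coordinates for $\bar F$. The element $\Psi$ has total degree zero, and $t^a$ has degree $2-|e_a|$. By (\ref{PF}), the derivative $\p_a\p_b\p_c\Phi^{\bar F}$ has degree $|e_a|+|e_b|+|e_c|-8$. So every monomial of $\Phi^{\bar F}$ of order at least three has degree $-2$.

Consider a monomial of order at least four. It does not contain $t^0$, since $\p_0$ is the unit. The other coordinates have degrees $0,-2,-4,-6$, and those of degree zero are the coordinates on $HT^{1,1}(X)$. So the monomial is the product of one coordinate of degree $-2$ and at least three coordinates on $HT^{1,1}(X)$. It would make some $A_{ab}^c$ with $e_a,e_b\in HT^{1,1}(X)$ nonconstant on the classical moduli space. But the coefficient of $\hbar^{-1}$ in (\ref{PF}) reads
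$$
\sum_cA^c_{ab}\,e_c=\p_a\p_b\Psi_2,
$$
and this is constant there by Step 3.

Hence $\Phi^{\bar F}$ is cubic, and the $A^c_{ab}$ are the structure constants of $HT(X)$. Equation (\ref{PF}), with $\Psi(0)=1$ and $\p_a\Psi(0)=\hbar^{-1}e_a$, then has the unique solution $\Psi=e^{t/\hbar}$. Since the $\hbar\p_a\Psi$ span $L_t$, we obtain
$$
\VHS^B(X)=\Exp(HT(X)).
$$
Compare $\Psi_4=t^4/24$ with the last term of (\ref{period}). We see that the quartic form on $HT^{1,1}(X)$ is also the square of a nondegenerate quadratic form.

\smallskip

{\em Step 5: the algebras.} Let $H$ be either $H(X)$ or $HT(X)$. Put $V=H^{1,1}$, and write $\int a^4=\gamma(a,a)^2$ on $V$ with $\gamma$ nondegenerate. Then
$$
\int abcd=\tfrac13\big(\gamma(a,b)\gamma(c,d)+\gamma(a,c)\gamma(b,d)+\gamma(a,d)\gamma(b,c)\big).
$$
This pairing on $\Sym^2V$ is nondegenerate, because it is positive definite on the real form defined by an orthonormal basis of $V$. So $H^{2,2}$ is the orthogonal sum of $\Sym^2V$ and a nondegenerate subspace of dimension $66$.

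The product of $H$ is determined by its pairing and its triple products. Apart from those involving the unit, the only nonzero triple products are on $V\times V\times H^{2,2}$, and they are given by the formula above. Over $\C$, nondegenerate quadratic spaces of equal dimension are isometric. Hence $H$ is determined, with its integral, by the dimensions of the $H^{p,q}$. By Step 1, $H(X)\simeq HT(X)$. Proposition 3.1.1 and Step 4 complete the proof. \End

\Sub{7.3. Example (the algebras do not suffice in general).} Let $Z$ be a general member of the Dwork pencil of quintic threefolds, with its group $G=(\Z/5)^3$ of diagonal volume preserving automorphisms. Let $G$ act freely by translations on a two-dimensional complex torus $T$, and put $X'=(Z\times T)/G$. The algebras $H(Z)^G$ and $HT(Z)^G$ both have one-dimensional components in the bidegrees $(p,p)$ and $(p,3-p)$, no other components, and a nonzero cubic form. So they are isomorphic, and $H(X')\simeq HT(X')$.

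However, $\VHS^B(X')$ is not the $A$-variation of any Calabi-Yau manifold. If it were, it would be exponential by 3.1.1. Over the classical moduli space, the part of $L_t$ of bidegree $(0,0)$ is the line of the volume form. This line would then depend polynomially on five parameters, so the periods would lie in an algebraic variety of dimension at most five.

But the periods of $X'$ are the products of those of $Z$ and $T$. The periods of $T$ fill an open set in a four-dimensional quadric. Those of $Z$ are Zariski dense in ${\mathbb P}(H^3(Z)^G)={\mathbb P}^3$, because the monodromy is Zariski dense in $Sp_4$ \cite{BH}. So the Zariski closure has dimension seven.

\Sub{7.4. Remark.} Theorem 7.2.1 concerns the variation $\VHS^A$ of \cite{Me}, which has no instanton corrections. We have not computed the Gromov-Witten invariants of the fourfold. We also do not know whether (\ref{mirror}) can hold for simply connected manifolds with holonomy $SU(n)$ when $n=3$ or $n\geq5$.

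\bigskip

\end{document}
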